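\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lab}[1]{\langle #1\rangle}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Cl}{\mathrm{Cl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Rank moments and $3\cdot 2^k$-torsion without character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
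We give a short proof of the theorems of Koymans, Pagano and Sofos on exponential moments of ranks in elliptic fibrations and on the $3\cdot 2^k$-torsion of quadratic class groups. All character sum estimates are replaced by a recursion that follows from Brun's upper bound sieve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix distinct integers $r_1,r_2,r_3$ and a non-zero polynomial $P\in\Z[t_1,\dots,t_n]$, where $n\geq 1$. Every $\bt\in\Z^n$ with $P(\bt)\neq0$ gives an elliptic curve
\[
E(\bt):\quad P(\bt)y^2=(x-r_1)(x-r_2)(x-r_3),
\]
whose Mordell--Weil rank over $\Q$ we call $\rk(E(\bt))$. This paper contains a new proof of the two main results of Koymans--Pagano--Sofos \cite{KPS}.

\begin{theorem}\label{tRank}
For every $\kappa>1$ there are $c,C>0$ such that, once $B$ is large enough,
\[
cB^n\leq\sum_{\substack{\bt\in\Z^n,\ P(\bt)\neq0\\ \max_i|t_i|\leq B}}\kappa^{\rk(E(\bt))}\leq CB^n.
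\]
\end{theorem}

Write $h_N(d)$ for the size of the $N$-torsion subgroup of $\Cl(\Q(\sqrt d))$.

\begin{theorem}\label{tTorsion}
For every integer $k\geq1$ there are $c',C'>0$ such that
\[
c'X\log X\leq\sum_{|d|\leq X}h_{3\cdot2^k}(d)\leq C'X\log X\qquad(X\geq3),
\]
with $d$ running through the discriminants of quadratic fields.
\end{theorem}

\subsection{New ingredients}
Consider class groups first. Let $s(m)$ be the corank of the matrix of Legendre symbols between the primes dividing $m$, with some prescribed diagonal. As in \cite{KPS}, a sieve reduces the problem to bounding
\begin{equation}\label{eIntro}
S(x)=\sum_{m\leq x}g(m)K^{s(m)},
\end{equation}
where $K$ is a constant and $g$ is multiplicative with $g(p)\ll1/p$. In \cite{KPS} this moment is expanded into a sum of Jacobi symbols in many variables. That sum is estimated with the combinatorics of unlinked indices, a bilinear large sieve inequality, a Siegel--Walfisz property of $g$ and the Landau--Selberg--Delange method.

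We do not expand the moment. We compare $s(mq)$ with $s(m)$ for a prime $q$, using three facts.
\begin{enumerate}
\item One always has $s(mq)\leq s(m)+1$. Moreover $s(mq)=s(m)-1$ unless $q$ lies in one of two subgroups of $(\Z/4m\Z)^*$ of index $2^{s(m)}$.
\item A subgroup of large index contains only a small share of the primes up to $x$, counted with weight $(\log q)/q$, even if $m$ is as large as $x$. The reason is that products of such primes stay in the subgroup, and Brun's sieve can count these products.
\item The identity $\log m=\sum_{q\mid m}\log q$ bounds $S(x)-S(\sqrt x)$ by an average of $K^{s(mq)}$.
\end{enumerate}
Together they bound $S(x)-S(\sqrt x)$ by $O(S(x)/K)$ plus a term of the expected size. Since $K$ may be enlarged at will, this recursion gives the correct upper bound for $S(x)$. The diagonal of the matrix plays no role, and $g$ need not be equidistributed in arithmetic progressions. For elliptic curves the entries become $2\times2$ blocks, and an induction on the block size treats both theorems at once.

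The sieve step also becomes shorter. Sifting the cofactor of $m$ up to $\max(P^+(m),D/m)$, where $D$ is the truncation point, replaces the four cases of \cite[\S3]{KPS} by a single one.

Several ideas are borrowed. From \cite{KPS} come the reduction to \eqref{eIntro}, the device of recording the diagonal through congruence conditions, and the arithmetic inputs of \S\ref{sRedei}. Square-free integers carrying local data are used in the same way by Koymans--Smith \cite[\S3]{KS}. The truncation in \S\ref{sSieve} descends from Erd\H{o}s \cite{Erdos}, Shiu \cite{Shiu} and Nair--Tenenbaum \cite{NT}. Adding one prime at a time underlies the Markov models of Gerth \cite{Gerth}, Swinnerton-Dyer \cite{SD} and Klagsbrun--Mazur--Rubin \cite{KMR}, and Koymans--Pagano \cite{KP} use an exponential of the corank as a drift function for random R\'edei matrices. Multiplying small primes inside a subgroup before sieving goes back to Linnik \cite{Linnik}; see also \cite{RW}. Fact (3) is Chebyshev's device, applied to multiplicative functions in \cite{HR}. The new point is that these ideas combine into a recursion for \eqref{eIntro} with the integers in their natural order.

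\subsection{Previous results on ranks}
For linear $P$, bounds for the moments come from Heath-Brown \cite{HB}, Kane \cite{Kane} and Smith \cite{Smith}. Arbitrary $P$ was first treated in \cite{KPS}. Koymans--Smith \cite{KS} have since extended Theorem~\ref{tRank} to quadratic twists of any abelian variety, with explicit dependence on $\kappa$. Their proof consists of a sieve, a decomposition into grids and character sum estimates on each grid. We do not recover that extension.

\subsection{Previous results on torsion}
The means of $h_3$ and $h_4$ were found by Davenport--Heilbronn \cite{DH} and Fouvry--Kl\"uners \cite{FK4,FKW} respectively. The case $k=1$ of Theorem~\ref{tTorsion} is due to Chan--Koymans--Pagano--Sofos \cite{CKPS}, and the general case to \cite{KPS}. As in \cite{KPS}, the prime $3$ enters only through the count of cubic fields with local conditions by Bhargava--Taniguchi--Thorne \cite{BTT}.

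\subsection{Structure of the paper}
In \S\ref{sRedei} we bound both arithmetic quantities by coranks and compute local densities. Section~\ref{sSieve} passes from a well-distributed sequence to a sum like \eqref{eIntro}, which is estimated in \S\ref{sMoments}. The theorems are deduced in \S\ref{sFinal}. No result of \cite{CKPS}, \cite{KPS} or \cite{KS} is used, nor any earlier result on the distribution of Selmer ranks or $4$-ranks.

\subsection*{Notation}
\begin{itemize}
\item The letters $p,q$ denote primes, and $\omega(m)$ counts the primes dividing $m$.
\item $P^+(m)$ is the largest prime factor of $m$, with $P^+(1)=1$.
\item If the Kronecker symbol $(\frac am)$ is non-zero, then $[\frac am]\in\F_2$ is defined by $(\frac am)=(-1)^{[\frac am]}$.
\item We use Mertens' estimates freely, in particular $\sum_{p\leq x}(\log p)/p\ll\log x$ for $x>1$.
\end{itemize}

\section{R\'edei matrices}\label{sRedei}
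\subsection{Definition of the matrices}
Fix an integer $p_0\geq2$. Primes up to $p_0$ will be ignored.

\begin{definition}
A \emph{labelled integer} $\mm$ is a square-free integer $m\geq1$ with all prime factors larger than $p_0$, together with a label $\eps_p\in\{0,1,-1\}$ for each $p\mid m$. For $a\in\Z$ we write $\mm\mid a$ if
\[
p\mid a\quad\text{and}\quad\Big(\frac{a/p}{p}\Big)=\eps_p\qquad\text{for all }p\mid m.
\]
For $a\neq0$ we let $\lab a$ be the labelled integer that satisfies $\lab a\mid a$ and contains every prime factor $p>p_0$ of $a$.
\end{definition}

Coprime labelled integers are multiplied in the obvious way. A sum over $\mm\leq x$ runs over all $m\leq x$ and all their labellings. Since $m$ is odd, it has $3^{\omega(m)}\leq m$ labellings.

\begin{definition}
A \emph{diagonal of size} $b\geq0$ is an arbitrary family $T$ of $b\times b$ matrices $T(p,\eps)$ over $\F_2$, indexed by $p>p_0$ and $\eps\in\{0,\pm1\}$. We let $R_T(\mm)$ be the square matrix acting on vectors $x=(x_p)_{p\mid m}$, with $x_p\in\F_2^b$, by
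\[
(R_T(\mm)x)_p=T(p,\eps_p)x_p+\sum_{q\mid m,\ q\neq p}\Big[\frac qp\Big]x_q,
\]
and we put $s_T(\mm)=\dim\ker R_T(\mm)$.
\end{definition}

The rank of a matrix is at least that of any submatrix. Hence for coprime $m,m'$ we have
\begin{equation}\label{eGrowth}
s_T(\mm\mm')\leq s_T(\mm)+b\,\omega(m').
\end{equation}

\subsection{A bound for the $2^k$-torsion}
\begin{lemma}\label{lClass}
Let $p_0=2$. There is a diagonal $T$ of size $1$ such that, for all $k\geq1$ and all discriminants $d$ of quadratic fields,
\[
h_{2^k}(d)\leq2^{\omega(d)-1}\,2^{(k-1)s_T(\lab d)}.
\]
\end{lemma}

\begin{proof}
Factor $d=\prod_{p\mid d}d_p$ into prime discriminants, so that $d_p=(\frac{-1}p)p$ for odd $p$. Let $M$ be the matrix indexed by the primes dividing $d$ with entries $M_{pq}=[\frac{d_p}q]$ for $p\neq q$ and $M_{pp}=[\frac{d/d_p}p]$. The narrow class group $\Cl^+$ of $\Q(\sqrt d)$ has $2$-rank $\omega(d)-1$ by genus theory, and $4$-rank $\dim\ker M-1$ by R\'edei's theorem \cite{Redei,Stevenhagen}.

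For odd $p\neq q$, quadratic reciprocity gives $M_{pq}=[\frac qp]$, while $(-1)^{M_{pp}}=\eps_p(\frac{-1}p)$. Define $T$ by $(-1)^{T(p,\eps)}=\eps(\frac{-1}p)$ for $\eps=\pm1$ and $T(p,0)=0$. Then $R_T(\lab d)$ arises from $M$ by deleting the row and column of the prime $2$, if present. So the $4$-rank is at most $s_T(\lab d)$, and hence so is the $2^j$-rank for each $j\geq2$. This bounds $\#\Cl^+[2^k]$ as required. The class group is a quotient of the finite abelian group $\Cl^+$, so $h_{2^k}(d)\leq\#\Cl^+[2^k]$.
\end{proof}

\subsection{A bound for the rank}
For an integer $a\neq0$, let $E_a$ be the curve $y^2=\prod_i(x-ar_i)$, which is isomorphic to $ay^2=\prod_i(x-r_i)$. Let $\nu(a)$ be the number of $p>p_0$ with $p^2\mid a$. These are the primes with label $0$ in $\lab a$.

\begin{lemma}\label{lDescent}
Let $p_0\geq\max_{i,j}|r_i-r_j|$. There is a diagonal $T$ of size $2$ such that, for all $a\neq0$,
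\[
\rk(E_a)\leq s_T(\lab a)+4\nu(a)+2p_0.
\]
\end{lemma}

\begin{proof}
We use complete $2$-descent \cite[\S X.1]{Silverman}. For $F=\Q$ or $\Q_p$, the rule $(x,y)\mapsto(x-ar_1,x-ar_2)$ induces an injective homomorphism $E_a(F)/2E_a(F)\to(F^*/F^{*2})^2$, compatible with $\Q\subset\Q_p$. It sends $(ar_1,0)$ and $(ar_2,0)$ to
\begin{equation}\label{eTorsionImages}
\big((r_1-r_2)(r_1-r_3),\ a(r_1-r_2)\big)\quad\text{and}\quad\big(a(r_2-r_1),\ (r_2-r_1)(r_2-r_3)\big).
\end{equation}
The image $G$ for $F=\Q$ consists of pairs of classes generated by $-1$, the primes up to $p_0$ and the primes dividing $a$. For odd $p$ the local image has order $\#E_a(\Q_p)[2]=4$, because $E_a(\Q_p)$ contains $\Z_p$ with finite index \cite[Proposition VII.6.3]{Silverman}.

For odd $p$, the class of $p^vu$ with $u\in\Z_p^*$ is determined by $v$ modulo $2$ and $[\frac up]$. So an element of $(\Q_p^*/\Q_p^{*2})^2$ is described by a \emph{valuation vector} and a \emph{unit vector}, both in $\F_2^2$. Suppose that $p>p_0$ divides $a$ exactly once. The pairs \eqref{eTorsionImages} then have valuation vectors $(0,1)$ and $(1,0)$, so they generate the local image. Their unit vectors depend only on $p$ and the label $\eps_p$ of $\lab a$. Hence there is a matrix $T(p,\eps_p)$ that maps the valuation vector of each element of the local image to its unit vector. Put $T(p,0)=0$.

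Let $G'\subseteq G$ consist of the pairs generated by the primes $p>p_0$ dividing $a$ exactly once. Its codimension is at most $2(p_0+\nu(a))$. An element of $G'$ is determined by the list $x=(x_p)$ of its valuation vectors at the primes of $\lab a$, and its unit vector at $p$ is $\sum_{q\neq p}[\frac qp]x_q$. Therefore $(R_T(\lab a)x)_p=0$ whenever $\eps_p\neq0$. The vanishing of the other blocks amounts to $2\nu(a)$ linear conditions, so $\dim G'\leq s_T(\lab a)+2\nu(a)$. Finally $\rk(E_a)\leq\dim G$.
\end{proof}

\subsection{Level of distribution results}
\begin{definition}
A \emph{density} is a family of numbers $\rho(p,\eps)\geq0$, indexed by $p>p_0$ and $\eps\in\{0,\pm1\}$, with the following property. Put $\rho(p)=\sum_\eps\rho(p,\eps)$ for $p>p_0$ and $\rho(p)=0$ otherwise. Then there are $c,C>0$ such that
\begin{equation}\label{eDensity}
\rho(p)\leq\frac Cp\quad\text{for all }p,\qquad\sum_{y<p\leq x}\rho(p)\geq c\log\frac{\log x}{\log y}-C\quad\text{for }2\leq y\leq x.
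\end{equation}
We write $\rho(\mm)=\prod_{p\mid m}\rho(p,\eps_p)$ and $Z_\rho(x)=\exp\big(\sum_{p\leq x}\rho(p)\big)$.
\end{definition}

It follows from \eqref{eDensity} that
\begin{equation}\label{eZ}
\Big(\frac{\log x}{\log y}\Big)^c\ll\frac{Z_\rho(x)}{Z_\rho(y)}\ll\Big(\frac{\log x}{\log y}\Big)^C\qquad(2\leq y\leq x).
\end{equation}

\begin{definition}
Let $\rho$ be a density with $\rho(p)\leq1/2$ for all $p$, and let $A\geq1$ and $X\geq2$. A finite multiset $\cA$ of non-zero integers is \emph{$(\rho,A)$-distributed of size $X$} if $|a|\leq X^A$ for all $a\in\cA$ and
\begin{equation}\label{eLevel}
\big|\#\{a\in\cA:\mm\mid a\}-\rho(\mm)X\big|\leq Am^AX^{1-1/A}\qquad\text{for all }\mm.
\end{equation}
\end{definition}

\begin{lemma}\label{lCubic}
Let $p_0=2$. There is an absolute constant $A$ such that the following holds for $B\geq10$.
\begin{enumerate}
\item[(i)] The integers $0<|a|<B$ are $(\rho,A)$-distributed of size $2B$, with $\rho(p)=1/p$ for odd $p$.
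\item[(ii)] Consider the cubic fields, up to isomorphism, whose discriminant is fundamental and less than $B$ in absolute value. Their discriminants are $(\rho,A)$-distributed of size $2B/\pi^2$, with $\rho(p)=1/(p+1)$ for odd $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) take $\rho(p,\pm1)=(p-1)/(2p^2)$ and $\rho(p,0)=1/p^2$. The condition $\mm\mid a$ selects $\rho(\mm)m^2$ classes modulo $m^2$, so the error is $O(m^2)$.

In (ii) take $\rho(p,\pm1)=1/(2p+2)$ and $\rho(p,0)=0$. If a label of $\mm$ is $0$, then the left side of \eqref{eLevel} vanishes. Otherwise we quote \cite[Theorem 1.3]{BTT}, with the local constants listed after it, in the following form. Prescribe one of the two ramified quadratic extensions $L_p$ of $\Q_p$ for each $p\mid m$. Then the number of nowhere totally ramified cubic fields $F$ with $|\mathrm{Disc}\,F|<B$ and $F\otimes\Q_p\cong\Q_p\times L_p$ for all $p\mid m$ is
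\[
\frac{2B}{\pi^2}\prod_{p\mid m}\frac1{2p+2}+O\big(m^{8/3}B^{5/6}\big).
\]
A cubic field is nowhere totally ramified exactly when its discriminant $d$ is fundamental. In that case $F\otimes\Q_p\cong\Q_p\times\Q_p(\sqrt d)$ for $p\mid d$. So prescribing $L_p$ is the same as requiring $p\mid d$ and prescribing the label at $p$.
\end{proof}

\begin{lemma}\label{lPoly}
Suppose that $P$ is non-constant and square-free in $\Q[t_1,\dots,t_n]$, and that $p_0$ is large in terms of $P$. There are $A$ and a density $\rho$ with $\rho(p,0)\ll p^{-2}$ such that, for $B\geq1$, the multiset of non-zero values $P(\bt)$ with $\max_i|t_i|\leq B$ is $(\rho,A)$-distributed of size $(2B)^n$.
\end{lemma}

\begin{proof}
Let $\rho(p,\eps)$ be the proportion of $\bt$ modulo $p^2$ with $p\mid P(\bt)$ and $(\frac{P(\bt)/p}p)=\eps$. The condition $\mm\mid P(\bt)$ selects $\rho(\mm)m^{2n}$ classes modulo $m^2$. Each of them has $(2B)^nm^{-2n}+O(B^{n-1})$ points in the box, and $P$ has $O(B^{n-1})$ zeros there. So for large $A$ we have \eqref{eLevel}, as well as $|P(\bt)|\leq(2B)^{nA}$.

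To bound $\rho$ from above, let $e=\deg P$. After a substitution $t_i\mapsto t_i+c_it_1$ for $i\geq2$, with $c_i\in\Z$, the coefficient of $t_1^e$ is non-zero, and $\rho$ is unchanged. The discriminant $\Delta\in\Z[t_2,\dots,t_n]$ of $P$ with respect to $t_1$ is non-zero because $P$ is square-free. We may assume that this coefficient and $\Delta$ stay non-zero modulo every $p>p_0$, and that $p_0\geq2e$. For fixed $t_2,\dots,t_n$ there are at most $e$ roots $t_1$ modulo $p$, so $\rho(p)\leq e/p\leq1/2$. If $p\nmid\Delta(t_2,\dots,t_n)$, then there are at most $e$ roots modulo $p^2$ by Hensel's lemma. The other $(t_2,\dots,t_n)$ form a proportion at most $(\deg\Delta)/p$. Hence $\rho(p,0)\leq e(1+\deg\Delta)/p^2$.

For the lower bound, let $P_1$ be an absolutely irreducible factor of $P$, defined over a Galois number field $F$. Modulo all but finitely many primes of $F$ it still divides $P$, and it stays absolutely irreducible by the Bertini--Noether theorem. If $p$ is large and splits completely in $F$, then such a reduction has $p^{n-1}+O(p^{n-3/2})$ zeros in $\F_p^n$ by Lang--Weil \cite{LW}, so $\rho(p)\geq1/(2p)$. By Mertens' theorem for $F$ \cite{Rosen}, the sum of $1/p$ over the completely split $p\leq x$ is $[F:\Q]^{-1}\log\log x+O(1)$. This gives \eqref{eDensity}.
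\end{proof}

\section{Sieving}\label{sSieve}
Apart from Mertens' estimates and the divisor bound, the only analytic input to this section and the next is Brun's upper bound sieve. The following form is obtained from \cite[Fundamental Lemma 6.3]{IK} by taking the level equal to $z$.

\begin{lemma}[Brun]\label{lBrun}
Let $z\geq2$ and $Y\geq0$. Let $\mathcal B$ be a finite multiset of integers and $\mathcal P$ a set of primes $p\leq z$, and let $0\leq\rho(p)\leq\min(1/2,C/p)$ for $p\in\mathcal P$. For square-free $d$ composed of primes in $\mathcal P$, define $r_d$ by
$\#\{a\in\mathcal B:d\mid a\}=Y\prod_{p\mid d}\rho(p)+r_d$. Then
\[
\#\{a\in\mathcal B:p\nmid a\text{ for all }p\in\mathcal P\}\ll_CY\prod_{p\in\mathcal P}(1-\rho(p))+\sum_{d\leq z}|r_d|.
\]
\end{lemma}

\begin{theorem}\label{tSieve}
Fix a diagonal $T$, a number $K\geq1$ and a function $w:\{0,\pm1\}\to[1,\infty)$, and put $w(\mm)=\prod_{p\mid m}w(\eps_p)$. Let $\cA$ be $(\rho,A)$-distributed of size $X$, with $X$ large in terms of $A$. Then $g(p,\eps)=w(\eps)e^{\rho(p)}\rho(p,\eps)$ is a density, and
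\[
\sum_{a\in\cA}w(\lab a)K^{s_T(\lab a)}\ll\frac X{Z_\rho(X)}\Big(Z_g(X)+\sum_{\mm\leq X}g(\mm)K^{2s_T(\mm)}\Big).
\]
The implied constant does not depend on $\cA$ or $X$.
\end{theorem}

\begin{proof}
Since $\rho(p)\leq g(p)\ll\rho(p)$, the family $g$ is a density. Put $\eta=1/(8A(A+2))$ and $D=X^\eta$, and assume $D\geq2$. Let $b$ be the size of $T$, let $K_1=K^b\max w$, and write $f(a)$ for the summand on the left.

Let $p_1<\dots<p_r$ be the primes of $\lab a$, and let $i\geq0$ be maximal with $m=p_1\cdots p_i\leq D$. We call $m$, with the labels inherited from $\lab a$, the \emph{head} $\mm$ of $a$. Put
\[
y(m)=\max(P^+(m),D/m)\in[2,D],\qquad u(m)=\frac{\log D}{\log y(m)}\geq1.
\]
All of $p_{i+1},\dots,p_r$ exceed $y(m)$. As $|a|\leq X^A$, there are at most $Au(m)/\eta$ of them. So \eqref{eGrowth} and the divisor bound give
\begin{equation}\label{eTwoBounds}
f(a)\leq w(\mm)K^{s_T(\mm)}K_1^{Au(m)/\eta}\qquad\text{and}\qquad f(a)\leq K_1^{\omega(a)}\ll X^{1/(2A)}.
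\end{equation}

Next we count the $a\in\cA$ with a given head $\mm$. They satisfy $\mm\mid a$ and have no prime factor in $\mathcal P=\{p_0<p\leq y(m):p\nmid m\}$. We apply Lemma~\ref{lBrun} to $\{a\in\cA:\mm\mid a\}$ with $z=y(m)$ and $Y=\rho(\mm)X$. Summing \eqref{eLevel} over the labellings of $d$ shows that $r_d\ll d(md)^AX^{1-1/A}$. The count is therefore
\begin{equation}\label{eHeads}
\ll X\rho(\mm)\prod_{p\in\mathcal P}(1-\rho(p))+D^{2A+2}X^{1-1/A}.
\end{equation}
By \eqref{eZ} we have
\[
\prod_{p\in\mathcal P}(1-\rho(p))\leq\frac1{Z_\rho(y(m))}\prod_{p\mid m}e^{\rho(p)}\ll\frac{e^{Cu(m)}}{Z_\rho(X)}\prod_{p\mid m}e^{\rho(p)}.
\]
Multiply \eqref{eHeads} by the largest value of $f(a)$ among the $a$ with head $\mm$. Use the first bound of \eqref{eTwoBounds} on the first term and the second bound on the second term. There are at most $D^2$ heads, so with $\Lambda=e^CK_1^{A/\eta}$ we obtain
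\[
\sum_{a\in\cA}f(a)\ll\frac X{Z_\rho(X)}\sum_{\mm\leq D}g(\mm)K^{s_T(\mm)}\Lambda^{u(m)}+D^{2A+4}X^{1-1/(2A)}.
\]
The last term is at most $X\leq XZ_g(X)/Z_\rho(X)$. Since $K^s\Lambda^u\leq K^{2s}+\Lambda^{2u}$, it remains to prove
\begin{equation}\label{eRankin}
\sum_{\mm\leq D}g(\mm)\Lambda^{2u(m)}\ll Z_g(X).
\end{equation}

We use Rankin's trick. For an integer $j\geq1$, put $z=D^{1/j}$ and define $\sigma>0$ by $z^\sigma=2\Lambda^2$. If $u(m)\geq j$, then $P^+(m)\leq z$ and $m\geq z^{j-1}$. Convexity gives $p^\sigma\leq1+2\Lambda^2\log p/\log z$ for $p\leq z$, so $\sum_{p\leq z}g(p)p^\sigma\leq\sum_{p\leq z}g(p)+O(1)$ uniformly in $j$. Hence
\[
\sum_{\substack{\mm\leq D\\ j\leq u(m)<j+1}}g(\mm)\Lambda^{2u(m)}\leq\Lambda^{2j+2}z^{-\sigma(j-1)}\prod_{p\leq z}(1+g(p)p^\sigma)\ll2^{-j}Z_g(X).
\]
Summing over $j$ proves \eqref{eRankin}.
\end{proof}

\section{Weighted moments}\label{sMoments}
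This section bounds the sum left over by Theorem~\ref{tSieve}.

\begin{theorem}\label{tMoments}
Fix a density $g$, a diagonal $T$ and a number $K\geq1$. Then for all $x\geq2$
\[
\sum_{\mm\leq x}g(\mm)K^{s_T(\mm)}\ll Z_g(x).
\]
\end{theorem}

\subsection{Primes in a subgroup}
\begin{lemma}\label{lSubgroup}
For every $\delta>0$ there is $N(\delta)$ with the following property. If $x\geq2$, $Q\leq4x$ and $H$ is a subgroup of $(\Z/Q\Z)^*$ of index $N\geq N(\delta)$, then
\[
\sum_{q\leq x,\ q\in H}\frac{\log q}q\leq\delta\log x.
\]
\end{lemma}

\begin{proof}
Implied constants in this proof are absolute. Let $\ell\geq2$ be an integer and $z=x^{1/\ell}$. We assume $N\geq2^{\ell+2}$, which forces $z\geq2$ because $N\leq4x$. Let $\mathcal N$ be the set of positive integers that lie in $H$ modulo $Q$ and have no prime factor up to $z$. Apply Lemma~\ref{lBrun} to each of the $\varphi(Q)/N$ classes in $H$, with $\rho(p)=1/p$ and $|r_d|\leq1$. For $Y\geq x^3$ this gives
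\[
\#(\mathcal N\cap[1,Y])\ll\frac{\varphi(Q)}N\bigg(\frac YQ\prod_{p\leq z,\ p\nmid Q}\Big(1-\frac1p\Big)+z\bigg)\ll\frac Y{N\log z}.
\]

Let $\beta$ be the sum of $1/q$ over the primes $q\in H$ with $z<q\leq x$. Since $H$ is a group, any product of $3\ell$ such primes lies in $\mathcal N\cap(x^3,x^{3\ell}]$. Covering this range by $O(\ell\log x)$ dyadic intervals, we find
\[
\beta^{3\ell}\leq(3\ell)!\sum_{\substack{a\in\mathcal N\\ x^3<a\leq x^{3\ell}}}\frac1a\ll\frac{(3\ell)!\,\ell^2}N.
\]
The sum in the lemma is at most $O(\log z)+\beta\log x\ll(1/\ell+\beta)\log x$. It now suffices to take first $\ell$ and then $N$ large in terms of $\delta$.
\end{proof}

\subsection{Adding one prime}
Let $T$ be a diagonal of size $b\geq1$. For $\gamma\in\mathrm{GL}_b(\F_2)$, deleting the last row and column of each $\gamma T(p,\eps)\gamma^{-1}$ gives a diagonal $T^\gamma$ of size $b-1$. We set
\[
s'_T(\mm)=\max_\gamma s_{T^\gamma}(\mm).
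\]
Note that $s'_T=0$ when $b=1$.

\begin{lemma}\label{lDrop}
Suppose that $s_T(\mm)\geq s'_T(\mm)+L$. Then there are at most $2^{b+1}$ subgroups of $(\Z/4m\Z)^*$, each of index at least $2^L$, such that
\[
s_T(\mm\qq)=s_T(\mm)-b
\]
for every labelled prime $\qq=(q,\eps)$ with $q\nmid m$ and $q$ in none of these subgroups.
\end{lemma}

\begin{proof}
Let $V$ and $W$ be the right and left kernels of $R=R_T(\mm)$. Both have dimension $s_T(\mm)$. The blocks of $x\in V$ are columns and those of $y\in W$ are rows. For a non-zero row $\lambda$ and a non-zero column $v$ of length $b$, define subspaces of $\F_2^{\omega(m)}$ by
\[
V_\lambda=\{(\lambda x_p)_{p\mid m}:x\in V\},\qquad W_v=\{(y_pv)_{p\mid m}:y\in W\}.
\]
We claim that they have dimension at least $L$. Choose $\gamma$ with last row $\lambda$. For $x\in V$ the vector $(\gamma x_p)_p$ lies in the kernel of $R_{\gamma T\gamma^{-1}}(\mm)$. If $\lambda x_p=0$ for all $p$, then each of its blocks ends in $0$, and deleting these zeros leaves an element of $\ker R_{T^\gamma}(\mm)$. So the kernel of $V\to V_\lambda$ has dimension at most $s'_T(\mm)$, and $\dim V_\lambda\geq L$. For $W_v$ the argument is the same with left kernels, using $(y_p\gamma^{-1})_p$, where $\gamma^{-1}$ has last column $v$.

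For $\xi\in\F_2^{\omega(m)}$ let $m_\xi$ be the product of the $p\mid m$ with $\xi_p=1$. By quadratic reciprocity, $\xi\mapsto(\frac{m_\xi}\cdot)$ and $\xi\mapsto(\frac\cdot{m_\xi})$ are injective homomorphisms into the character group of $(\Z/4m\Z)^*$. Hence the subgroups
\[
H_\lambda=\bigcap_{\xi\in V_\lambda}\ker\Big(\frac{m_\xi}\cdot\Big),\qquad H'_v=\bigcap_{\xi\in W_v}\ker\Big(\frac\cdot{m_\xi}\Big)
\]
have index at least $2^L$. Suppose that $q$ lies in none of them. We have
\[
R_T(\mm\qq)=\begin{pmatrix}R&U'\\U&T(q,\eps)\end{pmatrix},\qquad Ux=\sum_{p\mid m}\Big[\frac pq\Big]x_p,\qquad yU'=\sum_{p\mid m}\Big[\frac qp\Big]y_p.
\]
The condition $q\notin H_\lambda$ says that $\lambda Ux\neq0$ for some $x\in V$. This holds for all $\lambda\neq0$, so $U(V)=\F_2^b$. The condition $q\notin H'_v$ says that $yU'v\neq0$ for some $y\in W$, so $U'v$ is outside the image of $R$ for all $v\neq0$.

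If $(x,v)$ lies in the kernel of $R_T(\mm\qq)$, then $U'v=Rx$, which forces $v=0$. That kernel is therefore isomorphic to $V\cap\ker U$, which has dimension $s_T(\mm)-b$.
\end{proof}

\begin{corollary}\label{cDrift}
There are an absolute constant $C_0$ and a constant $C_1=C_1(b,K)$ such that, for $K\geq1$, $x\geq2$ and $m\leq x$,
\[
\sum_{\substack{p_0<q\leq x\\ q\nmid m}}\frac{\log q}q\max_{\qq}K^{s_T(\mm\qq)}\leq\Big(\frac{C_0}K\,K^{s_T(\mm)}+C_1K^{s'_T(\mm)}\Big)\log x,
\]
where the maximum is over the three labellings of $q$.
\end{corollary}

\begin{proof}
Let $\delta=(2K)^{-b-1}$ and choose $L$ with $2^L\geq N(\delta)$. If $s_T(\mm)<s'_T(\mm)+L$, then \eqref{eGrowth} shows that the sum is $O(K^{s'_T(\mm)+L+b}\log x)$. Otherwise Lemma~\ref{lDrop} applies. The primes outside its subgroups contribute $O(K^{s_T(\mm)-1}\log x)$, with an absolute implied constant. By Lemma~\ref{lSubgroup} and \eqref{eGrowth}, the primes inside them contribute at most
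\[
2^{b+1}\delta K^{s_T(\mm)+b}\log x=K^{s_T(\mm)-1}\log x.\qedhere
\]
\end{proof}

\subsection{The recursion}
\begin{proof}[Proof of Theorem \ref{tMoments}]
Call the sum $S(x)$. We argue by induction on the size $b$ of $T$. If $b=0$, then $s_T=0$ and $S(x)\leq\prod_{p\leq x}(1+g(p))\leq Z_g(x)$.

Let $b\geq1$, and let $c,C$ be the constants of $g$ in \eqref{eDensity}. Increasing $K$ cannot decrease $S(x)$, so we may assume that $1-2CC_0/K\geq2^{-c/2}$. For $x\geq2$, the identity $\log m=\sum_{q\mid m}\log q$ gives
\[
\frac{\log x}2\big(S(x)-S(\sqrt x)\big)\leq\sum_{\mm\leq x}g(\mm)K^{s_T(\mm)}\log m=\sum_{\mm\leq x}g(\mm)\sum_{\substack{\qq\leq x/m\\ q\nmid m}}g(\qq)K^{s_T(\mm\qq)}\log q.
\]
We extend the inner sum to $q\leq x$, use $g(q)\leq C/q$ and apply Corollary~\ref{cDrift}. As $K^{s'_T(\mm)}\leq\sum_\gamma K^{s_{T^\gamma}(\mm)}$, the result is
\[
S(x)-S(\sqrt x)\leq\frac{2CC_0}KS(x)+2CC_1\sum_{\gamma\in\mathrm{GL}_b(\F_2)}\ \sum_{\mm\leq x}g(\mm)K^{s_{T^\gamma}(\mm)}.
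\]
The last term is $O(Z_g(x))$ by the induction hypothesis. Our choice of $K$ therefore yields
\[
S(x)\leq2^{c/2}S(\sqrt x)+O(Z_g(x))\qquad(x\geq2).
\]
Put $x_j=x^{2^{-j}}$ and let $J$ be maximal with $x_J\geq2$. Then $S(x_{J+1})=1\leq Z_g(x_J)$, and \eqref{eZ} gives $Z_g(x_j)\ll2^{-cj}Z_g(x)$ for $j\leq J$. Iterating the recursion, we conclude that
\[
S(x)\ll\sum_{j=0}^J2^{cj/2}Z_g(x_j)\ll Z_g(x)\sum_{j\geq0}2^{-cj/2}\ll Z_g(x).\qedhere
\]
\end{proof}

\section{Proof of main theorems}\label{sFinal}
In the setting of Theorem~\ref{tSieve}, apply Theorem~\ref{tMoments} with $K^2$ in place of $K$. Since $g(p,\eps)=w(\eps)\rho(p,\eps)+O(p^{-2})$, we obtain
\begin{equation}\label{eMain}
\sum_{a\in\cA}w(\lab a)K^{s_T(\lab a)}\ll X\frac{Z_g(X)}{Z_\rho(X)}\ll X\exp\Big(\sum_{p_0<p\leq X}\sum_\eps(w(\eps)-1)\rho(p,\eps)\Big).
\end{equation}

\subsection{Proof of Theorem \ref{tTorsion}}
Take $p_0=2$, $K=2^{k-1}$, $w\equiv2$ and $T$ as in Lemma~\ref{lClass}, and put $f(a)=w(\lab a)K^{s_T(\lab a)}$. That lemma gives $h_{2^k}(d)\leq f(d)$. By class field theory, there are $(h_3(d)-1)/2$ cubic fields of discriminant $d$ up to isomorphism \cite{DH}. Let $\cA_1$ and $\cA_2$ be the two multisets of Lemma~\ref{lCubic} with $B=4X$. Then
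\[
\sum_{|d|\leq X}h_{3\cdot2^k}(d)\leq\sum_{|d|\leq X}h_3(d)f(d)\leq\sum_{a\in\cA_1}f(a)+2\sum_{a\in\cA_2}f(a).
\]
Both multisets have size $\asymp X$ and $\rho(p)\leq1/p$. So \eqref{eMain} bounds the right side by $O(X\log X)$ for large $X$, and enlarging the constant covers all $X\geq3$.

For the lower bound, genus theory gives $h_{3\cdot2^k}(d)\geq h_2(d)\geq2^{\omega(d)-2}$. For each odd square-free $m\geq3$, one of $\pm m$ is the discriminant of a quadratic field. The classical estimate $\sum2^{\omega(m)}\gg X\log X$, with the sum over these $m\leq X$, finishes the proof.\qed

\subsection{Proof of Theorem \ref{tRank}}
The sum has $(2B)^n+O(B^{n-1})$ terms, each at least $1$, which gives the lower bound.

For the upper bound, note that dividing $P$ by a square factor in $\Z[t_1,\dots,t_n]$ does not change the isomorphism class of any $E(\bt)$ and can only add terms to the sum. So we may assume that $P$ is square-free over $\Q$. If $P$ is constant, then so is the rank and there is nothing to prove. Otherwise choose $p_0$ large enough for Lemmas~\ref{lDescent} and~\ref{lPoly}, and let $T$, $\cA$ and $\rho$ be as in those lemmas. Take $K=\kappa$, $w(\pm1)=1$ and $w(0)=\kappa^4$. Then Lemma~\ref{lDescent} and \eqref{eMain} give
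\[
\sum_{\substack{\bt\in\Z^n,\ P(\bt)\neq0\\ \max_i|t_i|\leq B}}\kappa^{\rk(E(\bt))}\leq\kappa^{2p_0}\sum_{a\in\cA}w(\lab a)K^{s_T(\lab a)}\ll B^n\exp\Big(\kappa^4\sum_{p>p_0}\rho(p,0)\Big)\ll B^n,
\]
because $\rho(p,0)\ll p^{-2}$.\qed

\begin{thebibliography}{99}

\bibitem{BTT}
M. Bhargava, T. Taniguchi and F. Thorne.
Improved error estimates for the Davenport--Heilbronn theorems.
\textit{Math. Ann.} \textbf{389} (2024), 3471--3512.

\bibitem{CKPS}
S. Chan, P. Koymans, C. Pagano and E. Sofos.
6-torsion and integral points on quartic threefolds.
\textit{arXiv preprint:} 2403.13359.

\bibitem{DH}
H. Davenport and H. Heilbronn.
On the density of discriminants of cubic fields. II.
\textit{Proc. Roy. Soc. London Ser. A} \textbf{322} (1971), 405--420.

\bibitem{Erdos}
P. Erd\H{o}s.
On the sum $\sum_{k=1}^xd(f(k))$.
\textit{J. London Math. Soc.} \textbf{27} (1952), 7--15.

\bibitem{FK4}
\'E. Fouvry and J. Kl\"uners.
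On the 4-rank of class groups of quadratic number fields.
\textit{Invent. Math.} \textbf{167} (2007), 455--513.

\bibitem{FKW}
\bysame.
Weighted distribution of the 4-rank of class groups and applications.
\textit{Int. Math. Res. Not.} (2011), no. 16, 3618--3656.

\bibitem{Gerth}
F. Gerth III.
The 4-class ranks of quadratic fields.
\textit{Invent. Math.} \textbf{77} (1984), 489--515.

\bibitem{HR}
H. Halberstam and H.-E. Richert.
On a result of R. R. Hall.
\textit{J. Number Theory} \textbf{11} (1979), 76--89.

\bibitem{HB}
D.R. Heath-Brown.
The size of Selmer groups for the congruent number problem, II.
\textit{Invent. Math.} \textbf{118} (1994), 331--370.

\bibitem{IK}
H. Iwaniec and E. Kowalski.
\textit{Analytic number theory.}
Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{Kane}
D. Kane.
On the ranks of the 2-Selmer groups of twists of a given elliptic curve.
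\textit{Algebra Number Theory} \textbf{7} (2013), 1253--1279.

\bibitem{KMR}
Z. Klagsbrun, B. Mazur and K. Rubin.
A Markov model for Selmer ranks in families of twists.
\textit{Compos. Math.} \textbf{150} (2014), 1077--1106.

\bibitem{KP}
P. Koymans and C. Pagano.
Effective convergence of coranks of random R\'edei matrices.
\textit{arXiv preprint:} 2005.12899.

\bibitem{KPS}
P. Koymans, C. Pagano and E. Sofos.
Elliptic fibrations and $3\cdot2^k$.
\textit{arXiv preprint:} 2409.02080.

\bibitem{KS}
P. Koymans and A. Smith.
Tamagawa ratios and unbounded Selmer moments.
\textit{arXiv preprint:} 2606.31649.

\bibitem{LW}
S. Lang and A. Weil.
Number of points of varieties in finite fields.
\textit{Amer. J. Math.} \textbf{76} (1954), 819--827.

\bibitem{Linnik}
Yu.V. Linnik.
A remark on the least quadratic non-residue.
\textit{C. R. (Doklady) Acad. Sci. URSS} \textbf{36} (1942), 119--120.

\bibitem{NT}
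M. Nair and G. Tenenbaum.
Short sums of certain arithmetic functions.
\textit{Acta Math.} \textbf{180} (1998), 119--144.

\bibitem{RW}
O. Ramar\'e and A. Walker.
Products of primes in arithmetic progressions: a footnote in parity breaking.
\textit{arXiv preprint:} 1610.05804.

\bibitem{Redei}
L. R\'edei.
Arithmetischer Beweis des Satzes \"uber die Anzahl der durch vier teilbaren Invarianten der absoluten Klassengruppe im quadratischen Zahlk\"orper.
\textit{J. reine angew. Math.} \textbf{171} (1934), 55--60.

\bibitem{Rosen}
M. Rosen.
A generalization of Mertens' theorem.
\textit{J. Ramanujan Math. Soc.} \textbf{14} (1999), 1--19.

\bibitem{Shiu}
P. Shiu.
A Brun--Titchmarsh theorem for multiplicative functions.
\textit{J. reine angew. Math.} \textbf{313} (1980), 161--170.

\bibitem{Silverman}
J.H. Silverman.
\textit{The arithmetic of elliptic curves.}
Second edition, Grad. Texts in Math. \textbf{106}, Springer, 2009.

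\bibitem{Smith}
A. Smith.
The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II.
\textit{arXiv preprint:} 2207.05143.

\bibitem{Stevenhagen}
P. Stevenhagen.
R\'edei matrices and applications.
In London Math. Soc. Lecture Note Ser. \textbf{215}, Cambridge University Press, 1995.

\bibitem{SD}
P. Swinnerton-Dyer.
The effect of twisting on the 2-Selmer group.
\textit{Math. Proc. Cambridge Philos. Soc.} \textbf{145} (2008), 513--526.

\end{thebibliography}
\end{document}
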